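\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pk}{\mathbb{P}^k}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{On the entropy of automorphisms of blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{automorphism, blow-up, exceptional divisor, topological entropy}
\subjclass[2020]{32H50, 14J50, 37B40}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bayraktar: if $k>2r+2$, then no automorphism of positive entropy can be produced by repeatedly blowing up $\pk$ along smooth centers of dimension at most $r$. A single dimension count in $\pk$ shows that automorphisms permute the exceptional divisors, and the theorem follows at once.
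\end{abstract}

\maketitle

\section{Introduction}

By the work of Gromov \cite{Gromov} and Yomdin \cite{Yomdin}, the topological entropy of an automorphism of a compact K\"ahler manifold is determined by its action on cohomology. In dimension two, positive entropy occurs on suitable blow-ups of the projective plane \cite{BK,McMullen}. In higher dimensions the same construction cannot succeed unless some center is large:

\begin{thm}[Bayraktar \cite{B}]\label{main}
Let $X=X_m\to X_{m-1}\to\dots\to X_0=\pk$ be a sequence of blow-ups whose centers are smooth, irreducible and of dimension at most $r$. If $k>2r+2$, then $h_{top}(f)=0$ for every holomorphic automorphism $f$ of $X$.
\end{thm}

This covers, for instance, all sequences of point blow-ups in dimension $k\geq 3$; the case $k=3$ is due to Truong \cite{T1}.

The proof in \cite{B} combines a Perron--Frobenius theorem for the nef cone, a bound on the numerical dimension of nef classes, and the log-concavity of dynamical degrees; see \cite{T2} for extensions of this method. Bayraktar and Cantat \cite{BC} gave a more direct proof, valid for any base of Picard number one, by adapting an argument of Sibony \cite{Sibony} at the suggestion of a referee. They consider the birational map $\varphi$ induced on the base and count, in two ways, the points where a general linear section meets the pull-back of another. This gives $\deg(\varphi)^l=\deg(\varphi^{-1})^{k-l}$ for two values of $l$, so both degrees equal one, and they deduce that $\varphi$ is an automorphism. Lesieutre and Litt \cite[Theorem 1.5]{LL} showed that, over any smooth projective base, an iterate of $f$ descends to the base. They treat one blow-up at a time: at each step they compare the different ways of writing the manifold as a smooth blow-up, and then descend an iterate which preserves the exceptional divisor.

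The purpose of this note is to give a simpler proof of Theorem \ref{main}. An exceptional divisor is disjoint from a general linear subspace of codimension $r+1$. If $f$ sent this divisor to a non-exceptional one, their images in $\pk$ would meet in a set too large for the blow-ups to separate them. Hence $f$ permutes the exceptional divisors, and an iterate of $f$ acts trivially on $H^2(X,\mathbb{R})$.

The use of linear subspaces avoiding a small set comes from \cite{Sibony,BC}, and the strategy of controlling exceptional divisors appears in \cite{LL}. The simplification lies in playing one against the other. We then only need to know that a certain intersection is non-empty, and never have to count its points. Thus no degree of a rational map is computed and no transversality is needed. All the blow-ups are handled at once, and no automorphism has to be descended.

\section{Preliminaries}

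Let $X$ be as in Theorem \ref{main} and let $\pi:X\to\pk$ be the composition of the blow-ups. Denote by $Z\subset\pk$ the union of the images of the centers, so that $\dim Z\leq r$. Denote by $E_1,\dots,E_m\subset X$ the strict transforms of the exceptional divisors; they are irreducible hypersurfaces. Since each blow-up is an isomorphism away from its center, $\pi$ restricts to an isomorphism
\begin{equation}\label{U}
U:=X\setminus(E_1\cup\dots\cup E_m)=\pi^{-1}(\pk\setminus Z)\longrightarrow\pk\setminus Z.
\end{equation}
We identify $U$ with $\pk\setminus Z$.

Let $H$ be the pull-back of the hyperplane class. By the usual blow-up formulas \cite[Chapter 4, \S6]{GH}, the classes $H,E_1,\dots,E_m$ form a basis of $\Pic(X)\cong H^2(X,\mathbb{Z})$, and the canonical class has the form $K_X=-(k+1)H+\sum_i a_iE_i$. Therefore
\begin{equation}\label{span}
K_X,E_1,\dots,E_m\quad\text{span}\quad H^2(X,\mathbb{R}).
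\end{equation}

Holomorphic automorphisms of $X$ are algebraic by Chow's theorem. We will also use the projective dimension theorem \cite[Theorem I.7.2]{Hartshorne}: if $V,W\subset\pk$ are irreducible closed subvarieties with $\dim V+\dim W\geq k$, then $V\cap W$ is non-empty and has dimension at least $\dim V+\dim W-k$.

\subsection{Topological entropy}
Recall that $h_{top}(f^n)=n\,h_{top}(f)$ for $n\geq1$. The only other result we take from dynamics is the following upper bound, and Remark \ref{elementary} shows that it too can be avoided.

\begin{thm}[Gromov \cite{Gromov}]\label{gromov}
If $g$ is a holomorphic self-map of a compact K\"ahler manifold $(X,\omega)$ of dimension $k$, then
$$h_{top}(g)\leq\limsup_{n\to\infty}\frac1n\log\int_X\big(\omega+g^*\omega+\dots+(g^{n-1})^*\omega\big)^k.$$
\end{thm}

In particular, if $g^*$ fixes the class of $\omega$, the integral equals $n^k\int_X\omega^k$ and $h_{top}(g)=0$.

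\section{Proof of Theorem \ref{main}}

\begin{lem}\label{permute}
Every $f\in\Aut(X)$ permutes $E_1,\dots,E_m$.
\end{lem}

\begin{proof}
Choose a point $p\in U\cap f^{-1}(U)$, and let $L\subset\pk$ be the intersection of $r+1$ general hyperplanes through $p$. Since $p\notin Z$, each hyperplane lowers the dimension of what remains of $Z$, so $L\cap Z=\emptyset$. Thus $L\subset U$ is a closed subvariety of $X$, of dimension $k-r-1$, which is disjoint from every $E_i$.

Suppose that $f(E_i)$ is not one of $E_1,\dots,E_m$. Then $f(E_i)$ meets $U$. So does $f(L)$, as it contains $f(p)$. Hence $\pi$ preserves the dimensions of these two irreducible varieties, and the projective dimension theorem gives
$$\dim\big(\pi(f(E_i))\cap\pi(f(L))\big)\geq(k-1)+(k-r-1)-k=k-r-2>r.$$
This intersection therefore contains a point outside $Z$. By \eqref{U} that point has only one preimage in $X$, which must lie on both $f(E_i)$ and $f(L)$. This is impossible, because $E_i\cap L=\emptyset$ and $f$ is injective.
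\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{permute}, the iterate $g=f^{m!}$ preserves each $E_i$. Like every automorphism, it also preserves $K_X$. By \eqref{span}, $g^*$ is the identity on $H^2(X,\mathbb{R})$, so it fixes a K\"ahler class. Theorem \ref{gromov} now gives $m!\,h_{top}(f)=h_{top}(g)=0$.
\end{proof}

Lemma \ref{permute} also recovers the description of $\Aut(X)$ obtained in \cite{BC}:

\begin{cor}
Under the assumptions of Theorem \ref{main}, the map $\pi$ conjugates $\Aut(X)$ to a subgroup of $\mathrm{PGL}_{k+1}(\mathbb{C})$.
\end{cor}

\begin{proof}
By the lemma, each $f\in\Aut(X)$ restricts to an automorphism of $U=\pk\setminus Z$. As $Z$ has codimension at least two, $\pk$ and $U$ have the same line bundles, with the same sections. So $f$ preserves $\mathcal{O}(1)|_U$, the only generator of $\Pic(U)$ with non-zero sections. Its sections are the linear forms, hence $f|_U$ is linear.
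\end{proof}

\begin{rem}\label{elementary}
One can finish the proof of Theorem \ref{main} without Gromov's inequality. Since $\Pic(X)\cong H^2(X,\mathbb{Z})$ is torsion free, $g=f^{m!}$ preserves a very ample line bundle. Thus $g$ is the restriction to $X\subset\mathbb{P}^N$ of the projective transformation defined by some $A\in\mathrm{GL}_{N+1}(\mathbb{C})$. Such transformations are well known to have zero entropy. Here is a proof by counting cells, a familiar device for piecewise affine maps (compare \cite{Buzzi}).

Write $\mathbb{C}^{N+1}=\mathbb{R}^d$, and call \emph{chambers} of a finite family of real hyperplanes the closures of the components of its complement. A family of $s$ hyperplanes has at most $\sum_{i\leq d}\binom{s}{i}\leq(s+1)^d$ chambers, and they cover $\mathbb{R}^d$. Fix $\varepsilon>0$ and consider the hyperplanes $Mx_a=jx_b$, where $a\neq b$ and $j$ is an integer with $|j|\leq M$. On each of their chambers, some coordinate $x_b$ has maximal modulus and constant sign, and each ratio $x_a/x_b$ varies by at most $1/M$. So we can fix an integer $M$ for which every chamber, with the origin removed, projects to a set of diameter less than $\varepsilon$ in $\mathbb{P}^N$. Let $q$ be the number of these hyperplanes. Their preimages under $A^0,\dots,A^{n-1}$ have at most $(qn+1)^d$ chambers, and each of the maps $A^0,\dots,A^{n-1}$ sends each new chamber into an original one. Hence an $(n,\varepsilon)$-separated subset of $\mathbb{P}^N$ has at most $(qn+1)^d$ points, and the entropy is zero.
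\end{rem}

\end{document}
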